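\documentclass[fleqn,twoside]{article}
\usepackage{amsmath}

\title{A mixing-independent sum rule for radiative $VP\gamma$ decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The two mixing angle form of the nine neutral $VP\gamma$ couplings is derived from large-$N_c$ QCD without vector meson dominance. The derivation holds to all orders in $m_s$ and includes every $1/N_c$ correction. It yields one sum rule, from which both $\eta$-$\eta'$ and $\omega$-$\phi$ mixing drop out. Up to terms of order $(m_s-\hat m)/N_c^2$, the sum rule fixes the ratio $R$ of the full to the quark-connected $\rho\pi\gamma$ amplitude. The data give $R=0.915\pm0.043$. The same couplings fix the sum of the two mixing angles free of first-order corrections, but not their difference.
\end{abstract}

\section{INTRODUCTION}

The four decay constants of the $\eta$ and $\eta'$ define two mixing angles \cite{Leutwyler,Feldmann}. Escribano \cite{Escribano} extracted them from six $VP\gamma$ couplings, using the triangle anomaly and vector meson dominance (VMD) as in Ref.~\cite{Ball}. He found distinct angles in the octet-singlet basis and a common angle, $(42.2\pm1.5)^\circ$, in the quark-flavour basis. The error of VMD, however, is not controlled by a small parameter.

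Other analyses allow for nonet symmetry breaking \cite{ODonnell,Benayoun}, overlap factors \cite{Bramon}, isospin breaking \cite{ER20} or a fourth pseudoscalar state \cite{ER26,KM}. Each adopts a model for the vertex. The systematic treatments closest to ours are Morpurgo's general parametrization \cite{Morpurgo} and the chiral Lagrangian fit with quark-mass and $1/N_c$ corrections of Ref.~\cite{Lange}. Sum rules for the mixing angle were studied in Ref.~\cite{Pham}.

Our aim is to find what QCD itself implies for these couplings when neither $SU(3)$ breaking nor mixing is treated as small. We show that
\begin{equation}\label{det}
\det\begin{pmatrix}
9g_{\rho\pi\gamma}/R^2 & g_{\rho\eta\gamma} & g_{\rho\eta'\gamma}\\
g_{\omega\pi\gamma} & g_{\omega\eta\gamma} & g_{\omega\eta'\gamma}\\
g_{\phi\pi\gamma} & g_{\phi\eta\gamma} & g_{\phi\eta'\gamma}
\end{pmatrix}=0\ ,\qquad
R=\frac{g_{\rho\pi\gamma}}{g^{\rm conn}_{\rho\pi\gamma}}
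+O\!\left(\frac{m_s-\hat m}{N_c^2}\right).
\end{equation}
Here $g^{\rm conn}_{\rho\pi\gamma}$ omits the diagram in which the photon couples to a sea-quark loop. That diagram is itself of order $(m_s-\hat m)/N_c$, so $R=1$ is a parameter-free prediction at this accuracy. With the diagram kept, the error in (\ref{det}) is of third order in the combined expansion in quark masses and $1/N_c$. To our knowledge the relation is new. We also show that it is protected against $\pi^0$-$\eta$-$\eta'$ and $\rho$-$\omega$ mixing, and we identify the part of the result of Ref.~\cite{Escribano} that survives without VMD.

\section{NOTATION}

The indices $h,i,j$ run over $u,d,s$, and $J^{\rm EM}_\mu=\sum_h e_h\bar q_h\gamma_\mu q_h$. The charges keep their physical values as $N_c$ varies. Unless stated otherwise, $m_u=m_d=\hat m>0$.

The couplings are normalized by
\begin{equation}\label{widths}
\Gamma(V\to P\gamma)=\tfrac13\alpha_{\rm em}|g_{VP\gamma}|^2E_\gamma^3\ ,\qquad
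\Gamma(P\to V\gamma)=\alpha_{\rm em}|g_{VP\gamma}|^2E_\gamma^3\ .
\end{equation}
For unstable mesons they are defined as pole residues. We collect them in a matrix with rows $\rho^0,\omega,\phi$ and columns $\pi^0,\eta,\eta'$,
\begin{equation}
G=\begin{pmatrix} g & r^T\\ c & H\end{pmatrix},
\end{equation}
where $g=g_{\rho\pi\gamma}$, $r_P=g_{\rho P\gamma}$, $c_V=g_{V\pi\gamma}$, and $H$ is the isoscalar $2\times2$ block. We define
\begin{equation}\label{defR}
X=r^TH^{-1}c\ ,\qquad R^2=\frac{9g}{X}\ ,\qquad
W_P=g_{\omega\pi\gamma}g_{\phi P\gamma}-g_{\phi\pi\gamma}g_{\omega P\gamma}\ .
\end{equation}
Explicitly, $X=(g_{\rho\eta\gamma}W_{\eta'}-g_{\rho\eta'\gamma}W_\eta)/\det H$. The vanishing of the determinant in (\ref{det}) is equivalent to this definition of $R$. What has to be proved is the value of $R$.

The decay constants $F_{jP}=f^j_P$ in the basis $q=(u\bar u+d\bar d)/\sqrt2$, $s=s\bar s$ are written as
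\begin{equation}
(f^q_\eta,f^q_{\eta'})=f_q(\cos\phi_q,\sin\phi_q)\ ,\qquad
(f^s_\eta,f^s_{\eta'})=f_s(-\sin\phi_s,\cos\phi_s)\ .
\end{equation}
The same formulae with $q\to8$ and $s\to0$ define $\theta_8$ and $\theta_0$.

We make the two usual assumptions of large-$N_c$ meson physics.
\begin{itemize}
\item[(i)] Each additional quark loop needed to connect the external sources costs a factor $1/N_c$ \cite{tHooft}.
\item[(ii)] The two nonets are isolated. That is, the inverse propagators and the amputated vertex are analytic and obey (i) in a domain containing the nonet poles, and the inverse propagators are invertible elsewhere in it. For unstable states the domain extends through the cut.
\end{itemize}
Orders in $1/N_c$ are relative to the connected amplitude. The symbol $O((m_s-\hat m)/N_c^n)$ denotes a quantity that is $O(1/N_c^n)$ at any fixed $m_s$ and vanishes at $m_s=\hat m$ to all orders in $1/N_c$.

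\section{$VP\gamma$ COUPLINGS}

\noindent\emph{Quark-line structure.}
We call a matrix $\nu_{ij}$ a \emph{hairpin} if it is $O(1/N_c)$ and depends on $i,j$ only through $m_i,m_j$. We call a matrix \emph{standard} if it equals $a(m_i)\delta_{ij}$ plus a hairpin. Products and inverses of standard matrices are standard, and their diagonal parts multiply or invert by themselves. A hairpin times a standard matrix is a hairpin.

The three-point function of $\bar q_i\gamma_\nu q_i$, $\bar q_ji\gamma_5q_j$ and the current $\bar q_h\gamma_\mu q_h$ has five kinds of Wick contraction. The coefficient of its $\epsilon$ tensor is therefore
\begin{equation}\label{five}
\Lambda^h_{ij}=t_h\,\delta_{hi}\delta_{hj}+\delta_{hi}\,x_{hj}+\delta_{hj}\,y_{hi}+\delta_{ij}\,z_{hi}+w_{hij}\ .
\end{equation}
The term $t$ is connected. In $x$, $y$ and $z$ the pseudoscalar, the vector meson and the photon, respectively, sit on a separate loop, so these terms are $O(1/N_c)$. The term $w$ has three loops and is $O(1/N_c^2)$. All five depend on their indices only through the quark masses, and all include any number of gluons and internal quark loops.

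Multiplying (\ref{five}) by a hairpin gives
\begin{equation}\label{rule}
\sum_l\Lambda^h_{il}\nu_{lj}=\delta_{hi}\Big(t_h\nu_{hj}+\sum_lx_{hl}\nu_{lj}\Big)
+\Big(y_{hi}\nu_{hj}+z_{hi}\nu_{ij}+\sum_lw_{hil}\nu_{lj}\Big)\ .
\end{equation}
This is a term of type $x$ plus one of type $w$, each of the right order. The same happens on the left with $x\leftrightarrow y$. Hence multiplication by standard matrices preserves the form (\ref{five}), and $t$ and $z$ are multiplied only by the diagonal parts. In particular the amputated vertex, which we now call $\Lambda^h(p^2,k^2)$, has this form.

\medskip\noindent\emph{Going on shell.}
The nine couplings are values of this vertex at different momenta. We must show that this does not spoil (\ref{five}).

Normalize each pseudoscalar density so that its connected correlator has unit residue at its lowest pole $\mu_i^2$. The full inverse propagator is standard,
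\begin{equation}
K_{ij}(k^2)=\kappa_i(k^2)(k^2-\mu_i^2)\delta_{ij}-\sigma_{ij}(k^2)\ ,
\end{equation}
with $\sigma$ a hairpin. Its inverse has residue $\psi_P\psi_P^T$ at $k^2=M_P^2$, where $K(M_P^2)\psi_P=0$. Let $\Psi$ be the matrix with columns $\psi_P$.

Below, $\oint$ includes a factor $1/2\pi i$, and the contour encloses all the $M_P^2$ and $\mu_i^2$. We keep it a fixed distance from these points as $N_c\to\infty$ or $m_s\to\hat m$. No small mass difference then enters a denominator, so the argument is valid for any mixing angle. First,
\begin{equation}\label{norm}
\Psi\Psi^T=\oint dk^2\,K^{-1}(k^2)=1+\text{hairpin}\ ,
\end{equation}
which shows that $\Psi$ is invertible.

Define ${\cal M}$ by ${\cal M}\psi_P=M_P^2\psi_P$. The condition $K(M_P^2)\psi_P=0$ becomes
\begin{equation}
{\cal M}=\mathrm{diag}(\mu_i^2)+\oint dk^2\,\kappa^{-1}(k^2)\,\sigma(k^2)\,(k^2-{\cal M})^{-1}\ .
\end{equation}
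We solve this by iteration, starting from ${\cal M}=\mathrm{diag}(\mu_i^2)$. Each step gains a power of $1/N_c$, and at each step the integral is a hairpin. Thus $(k^2-{\cal M})^{-1}$ is standard, with diagonal part $(k^2-\mu_i^2)^{-1}$. The transverse vector propagator gives $\tilde\Psi$ and $\tilde{\cal M}$ in the same way.

Cauchy's formula now turns $g_{VP\gamma}=\sum_he_h\,\tilde\psi_V^T\Lambda^h(M_V^2,M_P^2)\psi_P$ into
\begin{equation}\label{T}
\begin{split}
&G=\tilde\Psi^T\,T\,\Psi\ ,\qquad T=\sum_he_hT^h\ ,\\
&T^h=\oint dp^2\oint dk^2\,(p^2-\tilde{\cal M}^T)^{-1}\Lambda^h(p^2,k^2)\,(k^2-{\cal M})^{-1}\ .
\end{split}
\end{equation}
By (\ref{rule}), $T^h$ has the form (\ref{five}) with \emph{constant} coefficients. From here on $t,x,y,z,w$ denote these constants. The constants $t$ and $z$ are the original functions evaluated at the poles of the connected correlators. For $u$ and $d$ quarks these poles are exactly $M_\rho^2$ and $M_\pi^2$, because hairpins annihilate the isovector $(1,-1,0)$.

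\medskip\noindent\emph{The two mixing angle form.}
Introduce the hairpins $\alpha_{hi}=y_{hi}/t_h$ and $\beta_{hj}=x_{hj}/t_h$, and put
\begin{equation}
Z_i=\sum_he_hz_{hi}\ ,\qquad D=\mathrm{diag}(e_it_i+Z_i)\ .
\end{equation}
Equation (\ref{five}) gives $T_{ij}=D_{ij}+e_ix_{ij}+e_jy_{ji}+\sum_he_hw_{hij}$. Therefore
\begin{equation}\label{rem}
\begin{split}
\big[T-(1+\alpha)^TD(1+\beta)\big]_{ij}={}&\sum_he_h\,(w_{hij}-t_h\alpha_{hi}\beta_{hj})\\
&-Z_i\beta_{ij}-\alpha_{ji}Z_j-\sum_h\alpha_{hi}Z_h\beta_{hj}\ .
\end{split}
\end{equation}
Every term on the right is $O(1/N_c^2)$. Every term also contains, explicitly or through $Z$, a sum
\begin{equation}
\sum_he_hf(m_h)=\tfrac13\,[f(\hat m)-f(m_s)]\ ,
\end{equation}
which vanishes for $m_s=\hat m$. With $A=(1+\alpha)\tilde\Psi$ and $B=(1+\beta)\Psi$ we obtain
\begin{equation}\label{fact}
G=A^T(D+E)B\ ,\qquad
Z_i=O\!\left(\frac{m_s-\hat m}{N_c}\right),\qquad
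E=O\!\left(\frac{m_s-\hat m}{N_c^2}\right).
\end{equation}
Like (\ref{rem}), $E_{ij}$ depends on $i,j$ only through $m_i,m_j$.

In the basis (isovector, $q$, $s$) we have $A=\mathrm{diag}(1,\hat A)$, $B=\mathrm{diag}(1,\hat B)$ and $E=\mathrm{diag}(0,\hat E)$. Each of the $2\times2$ matrices $\hat A$ and $\hat B$ is described by two angles and two normalizations. Equation (\ref{fact}) is thus a two mixing angle scheme for both nonets. Gluonium, radial excitations and OZI violation at the meson legs are all contained in $\hat A$ and $\hat B$, up to the remainder $E$.

\medskip\noindent\emph{The sum rule.}
Write $t=t_u$, $Z=Z_u$ and $D_\pm=(D_{uu}\pm D_{dd})/2$, so that $D_+=t/6+Z$ and $D_-=t/2$. With $\hat D=\mathrm{diag}(D_+,D_{ss})$, Eq.~(\ref{fact}) reads
\begin{equation}\label{blocks}
g=D_+\ ,\quad r_P=D_-\hat B_{qP}\ ,\quad c_V=D_-\hat A_{qV}\ ,\quad
H=\hat A^T(\hat D+\hat E)\hat B\ .
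\end{equation}
The first relation shows that $t/6$ is $g^{\rm conn}_{\rho\pi\gamma}$ and that $Z$ is the sea-quark contribution to $\rho\pi\gamma$.

The matrices $\hat A$ and $\hat B$ cancel identically in $X$:
\begin{equation}
X=D_-^2\,\big[(\hat D+\hat E)^{-1}\big]_{qq}
=\frac{D_-^2}{D_++E_{qq}-E_{qs}E_{sq}/(D_{ss}+E_{ss})}\ .
\end{equation}
Taking the root of $R^2=9g/X$ that tends to $1$, we find
\begin{equation}\label{main}
R=\frac{3D_+}{D_-}+O(E)=1+\frac{6Z}{t}+O\!\left(\frac{m_s-\hat m}{N_c^2}\right).
\end{equation}
This proves (\ref{det}). To the same accuracy,
\begin{equation}\label{conn}
g^{\rm conn}_{\rho\pi\gamma}=\tfrac13\sqrt{gX}\ .
\end{equation}
Note that $R=1$ exactly in two limits: for every $m_s$ at $N_c=\infty$, and for every $N_c$ at $m_s=\hat m$.

The factorized form implies no further relation. Take any $G$ with $g$, $X$ and $\det H$ nonzero. Set $D_+=g$ and $D_-=\sqrt{gX}$, and read $\hat A_{qV}$ and $\hat B_{qP}$ from (\ref{blocks}). Their contribution to $H$ is $cr^T/X$. The difference $H-cr^T/X$ annihilates $H^{-1}c$, so it has rank one and can be written as $\hat A_{sV}D_{ss}\hat B_{sP}$. Hence $G$ has the form (\ref{blocks}) with $\hat E=0$, and one can take $Z=0$ if and only if $X=9g$.

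\emph{The condition $R^2=1$ is therefore necessary and sufficient for the nine couplings to admit a mixing description without a sea term.} The scheme of Ref.~\cite{Escribano} is the special case in which $\hat B\propto(F^T)^{-1}$ and $\hat A$ is a rotation with columns rescaled by $m_V/f_V$. The models of Refs.~\cite{Bramon,ER20,ER26,KM} are also special cases in the isospin limit. There they predict $R=1$ for all values of their parameters.

\medskip\noindent\emph{Isospin breaking.}
Mixing of the $\pi^0$ and $\rho^0$ with the isoscalars is enhanced by small meson mass differences. These effects form a rotation. Indeed, (\ref{norm}) also holds for $m_u\neq m_d$, so $B=(BB^T)^{1/2}O$ with $O^TO=1$, and $BB^T=1+\text{hairpin}$ contains no small denominators. The same is true of $A$.

Consider then $\pi^0\to\pi^0+\sum_P\epsilon_PP$ and $P\to P-\epsilon_P\pi^0$, together with a similar rotation of the $\rho^0$ with complex parameters $\epsilon_V$. To first order,
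\[
\begin{split}
&\delta g=\sum_P\epsilon_Pr_P+\sum_V\epsilon_Vc_V\ ,\\
&\delta(G^{-1})_{\pi\rho}=\sum_P\epsilon_P(G^{-1})_{P\rho}+\sum_V\epsilon_V(G^{-1})_{\pi V}\ .
\end{split}
\]
Put $\xi=H^{-1}c$ and $\zeta^T=r^TH^{-1}$. Block inversion gives
\[
(G^{-1})_{\pi\rho}=\frac1{g-X}\ ,\qquad
(G^{-1})_{P\rho}=\frac{-\xi_P}{g-X}\ ,\qquad
(G^{-1})_{\pi V}=\frac{-\zeta_V}{g-X}\ .
\]
Since $g\,(G^{-1})_{\pi\rho}=R^2/(R^2-9)$, it follows that
\begin{equation}\label{iso}
\frac{\delta R}{R}=\frac{9-R^2}{18}\left[\sum_P\epsilon_P\Big(\frac{r_P}{g}-\xi_P\Big)
+\sum_V\epsilon_V\Big(\frac{c_V}{g}-\zeta_V\Big)\right].
\end{equation}
By (\ref{blocks}), and up to $O(E)$,
\[
\frac{r_P}{g}-\xi_P=\frac{D_-}{D_+}\big[\hat B_{qP}-(\hat B^{-1})_{Pq}\big]\ .
\]
This is $O(1/N_c)$, because $BB^T=1+O(1/N_c)$. The vector term behaves in the same way.

Isospin mixing thus cancels in $R$ at leading order in $1/N_c$, provided $g$ is the \emph{neutral} coupling. Unenhanced isospin breaking remains. For example, $t_u\neq t_d$ in $3D_+/D_-$ gives
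\begin{equation}\label{direct}
\delta R=\tfrac43\,(t_u-t_d)/t\ .
\end{equation}

\medskip\noindent\emph{Mixing angles.}
Neglecting $E$, Eq.~(\ref{blocks}) gives $W_P=D_-D_{ss}\det\hat A\;\hat B_{sP}$. The two angles of $\hat B$ are then measurable without knowledge of $\omega$-$\phi$ mixing:
\begin{equation}\label{angles}
\tan\phi_\rho=\frac{g_{\rho\eta'\gamma}}{g_{\rho\eta\gamma}}\ ,\qquad
\tan\phi_W=-\frac{W_\eta}{W_{\eta'}}\ .
\end{equation}
To relate them to the decay constants we now expand in $m_s$ as well, counting $1/N_c\sim m_s-\hat m\sim\delta$.

By (\ref{norm}), $\Psi=(1+\text{hairpin})\,O$, where $O$ rotates the isoscalars by an angle $\varphi$. The amputated axial-pseudoscalar correlator is standard, so the contour argument used in (\ref{T}) applies to it too. Hence
\begin{equation}
B=(1+\beta')\,O\ ,\qquad F=\mathrm{diag}(f_j)\,(1+\gamma)\,O\ ,
\end{equation}
with hairpins $\beta'$ and $\gamma$ and the same $O$.

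Up to $O(\delta^2)$ a hairpin is flavour blind, and so it is symmetric in the $(q,s)$ basis. The rows of $O$ are $(\cos\varphi,\sin\varphi)$ and $(-\sin\varphi,\cos\varphi)$. A small symmetric off-diagonal entry tilts them by opposite angles:
\begin{equation}\label{tilt}
\phi_{\rho}=\varphi+\beta'_{qs}\ ,\quad \phi_W=\varphi-\beta'_{qs}\ ,\quad
\phi_q=\varphi+\gamma_{qs}\ ,\quad\phi_s=\varphi-\gamma_{qs}\ .
\end{equation}
At first order $FO^T$ is a multiple of the identity plus a small symmetric matrix. This remains true in the octet-singlet basis, where $\varphi$ is replaced by $\varphi-\arctan\sqrt2$. Adding the angles in pairs, we find
\begin{equation}\label{sum}
\phi_q+\phi_s=\theta_8+\theta_0+2\arctan\sqrt2=\phi_\rho+\phi_W\ ,
\end{equation}
with corrections of order $\delta^2$. Similar combinations are used to cancel renormalization factors on the lattice \cite{Michael} and a gluonium factor in $B$ decays \cite{LHCb}. Equation (\ref{sum}) shows that, for $VP\gamma$, the combination removes every first-order correction.

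The differences of the angles are not obtained in this way. VMD imposes $\beta'_{qs}=-\gamma_{qs}$. This cannot be an identity of QCD, because $\gamma_{qs}$ depends on the renormalization scale of the singlet axial current \cite{Kaiser} and $\beta'_{qs}$ does not. Likewise, $\theta_0-\theta_8$ is governed by $f_s/f_q$, whereas $G$ contains the independent constant $t_s/t$. The conclusions of Ref.~\cite{Escribano} on these differences therefore rest on VMD.

\begin{table}[t]
\centering
\begin{tabular}{lcccr}
\hline\hline
Decay & $\Gamma$ (keV) & $E_\gamma$ (MeV) & $g_{VP\gamma}$ (GeV$^{-1}$) & $n$\\
\hline
$\rho^0\to\pi^0\gamma$ & $69.3\pm11.8$ & 375.9 & $0.732\pm0.062$ & $0$\\
$\rho^0\to\eta\gamma$ & $44.3\pm3.1$ & 194.0 & $1.579\pm0.055$ & $0.575$\\
$\eta'\to\rho^0\gamma$ & $55\pm2$ & 165.1 & $1.294\pm0.024$ & $0.425$\\
$\omega\to\pi^0\gamma$ & $723\pm24$ & 379.7 & $2.330\pm0.039$ & $0.998$\\
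$\omega\to\eta\gamma$ & $3.91\pm0.36$ & 199.6 & $0.450\pm0.021$ & $-0.553$\\
$\eta'\to\omega\gamma$ & $4.74\pm0.20$ & 159.1 & $0.402\pm0.008$ & $-0.446$\\
$\phi\to\pi^0\gamma$ & $5.65\pm0.21$ & 500.8 & $0.136\pm0.003$ & $0.002$\\
$\phi\to\eta\gamma$ & $55.5\pm1.0$ & 362.5 & $0.692\pm0.006$ & $-0.022$\\
$\phi\to\eta'\gamma$ & $0.265\pm0.009$ & 59.81 & $-0.714\pm0.012$ & $0.021$\\
\hline\hline
\end{tabular}
\caption{Particle Data Group widths, as listed in Table 3 of Ref.~\cite{KM}, and the couplings from (\ref{widths}). The last column is $n=\partial\ln X/\partial\ln g_{VP\gamma}$.}
\label{tab1}
\end{table}

\medskip\noindent\emph{Comparison with data.}
No fit is needed. We use the couplings of Table~\ref{tab1} with the usual quark-model signs and treat the errors as uncorrelated. We also take the couplings to be real. Rephasing a row or column of $G$ does not change $R$, and small residual phases affect $|R|$ only at second order.

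Substitution gives $\det H=-0.599$, $W_\eta=1.551$ and $W_{\eta'}=-1.718$, all in GeV$^{-2}$. It also gives $\xi=(2.87,\,2.59)$ and $\zeta=(3.37,\,0.09)$. The results are collected in Table~\ref{tab2}.

\begin{table}[t]
\centering
\begin{tabular}{lcc}
\hline\hline
 & Data of Table~\ref{tab1} & $\Gamma(\eta'\to\rho^0\gamma)=43.7$ keV\\
\hline
$X$ (GeV$^{-1}$) & $7.87\pm0.30$ & $7.51$\\
$R$ & $0.915\pm0.043$ & $0.937$\\
$g^{\rm conn}_{\rho\pi\gamma}$ (GeV$^{-1}$) & $0.80\pm0.04$ & $0.78$\\
$\phi_\rho$ & $(39.3\pm1.1)^\circ$ & $36.1^\circ$\\
$\phi_W$ & $(42.1\pm0.6)^\circ$ & $42.1^\circ$\\
$(\phi_q+\phi_s)/2$ & $(40.7\pm0.6)^\circ$ & $39.1^\circ$\\
$(\theta_8+\theta_0)/2$ & $(-14.0\pm0.6)^\circ$ & $-15.6^\circ$\\
\hline\hline
\end{tabular}
\caption{Results from (\ref{defR}), (\ref{conn}), (\ref{angles}) and (\ref{sum}). Errors are experimental only. The last column shows the effect of a smaller $\rho$-pole contribution to $\eta'\to\pi^+\pi^-\gamma$.}
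\label{tab2}
\end{table}

The sea-quark term is $6Z/t=-0.085\pm0.043$, two standard deviations from zero. Equivalently, $Z=0$ requires $\Gamma(\rho^0\to\pi^0\gamma)=(99\pm8)$ keV, against the measured $(69\pm12)$ keV. The disconnected contraction has been omitted in lattice studies of this transition \cite{Owen,Briceno}, and Ref.~\cite{Owen} suggested that it might be important. Equation (\ref{conn}) gives the value that such calculations should find at physical quark masses.

Numerically, Eq.~(\ref{iso}) reads
\begin{equation}
\delta R/R=-0.32\,\epsilon_\eta-0.37\,\epsilon_{\eta'}-0.09\,\epsilon_\omega+0.04\,\epsilon_\phi\ .
\end{equation}
The values $\epsilon_\eta=0.017$ and $\epsilon_{\eta'}=0.004$ \cite{Kroll} give $-0.007$. To estimate (\ref{direct}) we interpolate linearly in the quark mass, with $t_s/t\simeq0.65$ \cite{ER20} and $(m_d-m_u)/(m_s-\hat m)\simeq1/36$. This gives $+0.013$. Both shifts are well below the experimental error, and we have not applied them.

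Published fits provide a check of the algebra. The fitted widths of Ref.~\cite{KM}, whose model is nearly isospin symmetric, give $R=0.99$. Those of Ref.~\cite{ER26} give $R=0.93$. That fit includes an isospin-violating mixing of the $\pi^0$ with a fourth state, which is not a rotation within the nonet and so does not cancel.

The use of (\ref{widths}) for the broad $\rho$ is an approximation, and the measured $\eta'\to\rho^0\gamma$ width includes non-resonant $\pi^+\pi^-\gamma$. An amplitude analysis finds a pole contribution of $(56.6\pm5.3)$ keV \cite{Dai}, while the fit of Ref.~\cite{KM} prefers $43.7$ keV. Table~\ref{tab2} shows that the lower value moves $R$ by half its error and the mean angle by $-1.6^\circ$. The $O(\delta^2)$ correction to that angle, which we have not computed, may be of similar size. The angle agrees with Ref.~\cite{Escribano} and with the lattice value $(39.3\pm2.0)^\circ$ \cite{Ottnad}.

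\section{CONCLUSIONS}

Under the standard large-$N_c$ assumptions, the two mixing angle form of the $VP\gamma$ couplings follows from QCD, to all orders in $m_s$ and with a remainder of order $(m_s-\hat m)/N_c^2$. Its whole content is the sum rule (\ref{det}). The rule involves no mixing parameter, and at order $1/N_c$ only the coupling of the photon to sea quarks moves $R$ away from $1$. Present data put this effect at $(-8.5\pm4.3)\%$ of the connected $\rho\pi\gamma$ amplitude. The error is dominated by $\rho^0\to\pi^0\gamma$, so a better measurement of this width would test all isospin-symmetric mixing models of the form (\ref{fact}) with $Z=E=0$ at once.

The same couplings give $(\phi_q+\phi_s)/2=(40.7\pm0.6)^\circ$, with an experimental error only. This error is comparable to those of recent model fits. The gain is that the result needs neither VMD nor the OZI rule and has no first-order correction.

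\end{document}
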